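\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\NC{\mathrm{NC}}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\NN{\mathbb N}
\def\EE{\mathbf E}\def\Pr{\mathbf P}
\def\cC{\mathcal C}\def\cS{\mathcal S}\def\cH{\mathcal H}\def\cW{\mathcal W}
\def\sG{\mathsf G}\def\tr{\operatorname{tr}}\def\eps{\varepsilon}

\begin{document}
\title{Noncrossing set partitions with three or more colors\\ are not P-recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg proved that the sequence counting noncrossing 2-colored set partitions is P-recursive, and conjectured that this fails for any larger number of colors. We prove his conjecture. We also prove the conjecture of Bousquet-M\'elou and Xin on uncolored $k$-noncrossing partitions for $k=4$ and for all sufficiently large $k$. These partitions correspond to walks in an orthant of dimension $d\geq 3$, and the arithmetic nature of the leading exponent in their asymptotics is unknown. We avoid this difficulty by finding a lower-order term, produced by the edges of the orthant, whose exponent differs from the leading one by $\pi/\arccos(1/d)$ or by twice this number.
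\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Draw a partition of $[n]=\{1,\dots,n\}$ by joining each element with an arc to the next larger element of its block. The partition is \emph{$r$-colored} if every arc has been given one of $r$ colors. It is \emph{$k$-noncrossing} if no $k$ arcs of one color cross pairwise. Let $\NC_k(n,r)$ count the $k$-noncrossing $r$-colored partitions of $[n]$, and put
\[ \NC_{k,r}(x)=\sum_{n\geq0}\NC_k(n,r)x^n .\]
Chen, Deng, Du, Stanley, and Yan \cite{CDDSY} for $r=1$, and Marberg \cite{M} in general, showed that the same numbers count $k$-nonnesting partitions.

A power series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients; its coefficients are then called \emph{P-recursive}. The series $\NC_{k,r}(x)$ is D-finite for the three pairs with $k\geq2$ and $r(k-1)\leq2$. The pair $(k,r)=(2,1)$ gives the Catalan numbers, $(3,1)$ was treated by Bousquet-M\'elou and Xin \cite{BX}, and $(2,2)$ by Marberg \cite[Theorem 1.7]{M}. Han, Pun, Yan, and Zhao \cite{HPYZ} have recently related the last sequence to 1234-avoiding permutations. Bousquet-M\'elou and Xin conjectured that $\NC_{k,1}(x)$ is not D-finite for $k\geq4$, and Marberg conjectured that $\NC_{2,r}(x)$ is not D-finite for $r\geq3$. We know of no earlier proof of any case of either conjecture.

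For walks in the quarter plane, Bostan, Raschel, and Salvy \cite{BRS} disprove D-finiteness by showing that the exponent in the local limit theorem of Denisov and Wachtel \cite{DW} is irrational. The walks relevant here have dimension $r(k-1)\geq3$. That exponent then depends on a Dirichlet eigenvalue of a spherical simplex, which in general can only be approximated; see \cite{BPRT}.

\subsection{Results}

\begin{theorem}\label{main}
The series $\NC_{k,r}(x)$ is not D-finite in each of the following cases.
\begin{itemize}
\item[(a)] $k=2$ and $r\geq3$.
\item[(b)] $r=1$ and $k=4$.
\item[(c)] $r=1$ and $k$ is sufficiently large.
\item[(d)] $k\geq2$ is arbitrary and $r$ is sufficiently large in terms of $k$.
\end{itemize}
\end{theorem}

Part (a) is Marberg's conjecture, and it completes his theorem as follows.

\begin{corollary}
The sequence counting noncrossing $r$-colored partitions is P-recursive if and only if $r\leq2$.
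\end{corollary}

Parts (b) and (c) settle the first case, and all but finitely many cases, of the conjecture in \cite{BX}. We do not prove that conjecture in full, and we have not computed the thresholds in (c) and (d).

To describe the proof, assume from now on that $d\geq3$, where
\[ m=k-1,\qquad d=rm,\qquad \theta=\arccos(1/d),\qquad
\mu=\begin{cases}\pi/\theta&\text{if }r\geq2,\\ 2\pi/\theta&\text{if }r=1.\end{cases}\]
Then $\mu>2$, and $\mu$ is irrational by Niven's theorem on rational cosines. Section \ref{prelim} defines a return probability $P(t)$, which is a rescaled exponential generating function of the numbers $\NC_k(n+1,r)$. It also defines the degrees $p=p_0<p_1\leq p_2\leq\cdots$ of certain harmonic functions in a cone. Put $\alpha=p+d/2$ and $\gamma_j=p_j-p$.

\begin{theorem}\label{expansion}
Suppose that
\begin{equation}\label{gap}
\gamma_1>\mu\qquad\text{and}\qquad 2\mu-\gamma_j\notin\{2,3,4,\dots\}\quad\text{for all }j\geq1 .
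\end{equation}
Then there are constants $c>0$ and $b\neq0$ such that, as $t\to\infty$ through powers of $2$,
\[ P(t)=t^{-\alpha}\Bigl(c+\sum_{e,l}c_{e,l}\,t^{-e}(\log t)^l+b\,t^{-\mu}+o(t^{-\mu})\Bigr),\]
where the sum is finite and has $0<e<\mu$ and $l\in\NN$.
\end{theorem}

D-finiteness would make both $\alpha$ and $\alpha+\mu$ rational, which is absurd. Theorem \ref{expansion} is proved in Sections \ref{edge} and \ref{asym}. Condition \eqref{gap} prevents the term $bt^{-\mu}$ from being cancelled. It holds whenever $\gamma_1>2\mu-2$, and in Section \ref{spec} we verify it in the cases of Theorem \ref{main}.

Several ideas are borrowed. Errors of order $h^{2\pi/\text{angle}}$ at corners are familiar in the theory of finite difference schemes with mesh $h$ (see \cite{FW}). The dyadic rescaling in Section \ref{asym} follows the renormalization method of \cite{BKL}. Harmonic functions of quadrant walks were computed in \cite{R,HRT}, and our contour integral for them imitates Kenyon's use of discrete exponentials \cite{Ke}. Logarithms in expansions for quadrant walks were first exhibited in \cite{ENR}.

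\section{Preliminaries}\label{prelim}

Let $K=(0,\infty)^d$ and $\PP=\{1,2,\dots\}$. Divide the coordinates into $r$ consecutive groups of size $m$. Call a function \emph{admissible} if it is antisymmetric within each group and invariant under permuting the groups. Let $\cW\subseteq K$ be the open cone in which the coordinates decrease within each group.

Write $e_1,\dots,e_d$ for the unit vectors and put $e_0=0$. For $f\in\ell^2(\PP^d)$, extended by zero, define
\[ Lf(x)=\frac1{d+1}\sum_{0\leq i\neq j\leq d}\bigl(f(x)-f(x+e_i-e_j)\bigr).\]
Let $v$ be the admissible unit vector which in $\cW$ is nonnegative and supported at $(m,\dots,1;\dots;m,\dots,1)$. Set
\[ P(t)=\langle e^{-tL}v,v\rangle,\qquad T=(d+1)^2-(d+1)L .\]

\begin{lemma}\label{walks}
$\NC_k(n+1,r)=\langle T^nv,v\rangle$ for all $n\geq0$.
\end{lemma}

\begin{proof}
By \cite[Corollary 1.5 and Theorem 3.2]{M}, the left side counts closed walks from the empty shape among $r$-tuples of Young diagrams with at most $m$ rows each. There are $n$ rounds, each consisting of an optional addition of a box followed by an optional deletion. Encode a diagram $\lambda$ by $(\lambda_1+m,\dots,\lambda_m+1)$ and antisymmetrize. Adding a box becomes the sum $s$ of the $d$ coordinate shifts of $\ell^2(\PP^d)$, and $(1+s^*)(1+s)=T$.
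\end{proof}

\begin{lemma}\label{arith}
If $\NC_{k,r}(x)$ is D-finite, then $P(t)$ has a complete asymptotic expansion in terms $t^{-e}(\log t)^l$ with $e$ rational.
\end{lemma}

\begin{proof}
A D-finite series with integer coefficients and positive radius of convergence is a $G$-function. By theorems of Andr\'e, the Chudnovskys, and Katz, its minimal differential equation is Fuchsian with rational exponents; see \cite{An,BRS}. By Lemma \ref{walks}, the function $\langle(\zeta+L)^{-1}v,v\rangle$ is obtained from $\NC_{k,r}$ by a M\"obius substitution and rational operations. Near $\zeta=0$ it is therefore a finite sum of holomorphic functions multiplied by terms $\zeta^e(\log\zeta)^l$ with $e$ rational. Since $L\geq0$, Laplace inversion along a Hankel contour gives the claim.
\end{proof}

Taylor expansion gives $-L=\Delta+D_4+D_6+\cdots$, where $D_{2i}$ is a homogeneous differential operator of order $2i$ with constant coefficients, and
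\[ \Delta=\sum_{i,j}\sG_{ij}\partial_i\partial_j,\qquad \sG_{ij}=\delta_{ij}-\tfrac1{d+1}.\]
Lengths, angles and gradients refer to the Euclidean structure whose Laplacian is $\Delta$. Thus $|x|^2=\sum x_i^2+(\sum x_i)^2$, and any two faces of $K$ meet at the angle $\theta$. The admissible Dirichlet eigenfunctions of the spherical simplex cut out by $K$ extend to homogeneous harmonic functions $u=u_0,u_1,u_2,\dots$, orthogonal on the unit sphere. Their degrees are the numbers $p_j$. We take $u>0$ on $\cW$.

We use freely the Schauder estimates, the boundary Harnack principle, and the invariance principle and local limit theorem for walks with bounded steps. Positive constants $c,C$ may change from line to line.

\section{Walks near an edge}\label{edge}

If $r\geq2$, let $\Omega=K$, let $Q$ be the positive quadrant, and call each face $\{x_i=x_j=0\}$ an \emph{edge}. If $r=1$, let $\Omega=\cW$, let $Q=\{x_1>x_2>0\}$, and call only the face $\{x_{d-1}=x_d=0\}$ an edge. In both cases $Q$ has opening $\pi/\mu$.

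For an edge $e$ we write $x=(x',z)$, where $x'$ consists of the two coordinates vanishing on $e$. Then $\Omega$ lies in the wedge $Q\times\RR^{d-2}$, and agrees with it near almost every point of $e$; we call such points \emph{generic}. Let $(\rho_e,\vartheta)$ be the polar coordinates of $x'$, so that $Q=\{0<\vartheta<\pi/\mu\}$, and put $\rho=\min_e\rho_e$. For $r=1$ we extend $\rho$ symmetrically to $K$. From now on, inner products of admissible functions are taken over $\Omega$, and $v$ is normalized accordingly.

Put $N=\lfloor\mu\rfloor$. The operators $L$, $\Delta$, $D_{2i}$ also act on functions of $x'$ alone, for which we write $\rho$ for $\rho_e$.

\begin{proposition}\label{V}
There is a function $V$ on $\NN^2\setminus\{0\}$, antisymmetric if $r=1$, which vanishes on the axes, is positive on $Q$, and satisfies $LV=0$ on $\PP^2$. It has an expansion
\[ V=U_0+U_1+\dots+U_N+U^*+O(\rho^{\mu-2N-2}),\]
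where $U_0=c_0\rho^\mu\sin\mu\vartheta$ and $U^*=c^*\rho^{-\mu}\sin\mu\vartheta$ with $c_0>0$ and $c^*\neq0$. Each $U_j$ is homogeneous of degree $\mu-2j$, is smooth on the closed quadrant minus the origin, vanishes on $\partial Q$, and satisfies
\begin{equation}\label{Uj}
-\Delta U_j=\sum_{i=1}^jD_{2i+2}U_{j-i}.
\end{equation}
\end{proposition}

\begin{proof}
Let
\[ f_1(\varphi)=\frac{\cos\varphi+\cos(\theta/2)}{\cos\varphi-\cos(\theta/2)},\qquad f_2(\varphi)=f_1(\varphi-\theta).\]
The numbers $A=\cos\varphi$ and $B=\cos(\varphi-\theta)$ satisfy $A^2+B^2-2AB\cos\theta=\sin^2\theta$. This identity is equivalent to
\[ (d-1)\bigl(f_1+f_1^{-1}+f_2+f_2^{-1}-4\bigr)+\bigl(f_1/f_2+f_2/f_1-2\bigr)=0,\]
so $L$ annihilates $f_1^{x_1}f_2^{x_2}$. Define
\[ V(x)=\frac1{2\pi i}\oint f_1(\varphi)^{x_1}f_2(\varphi)^{x_2}\cos(\mu\varphi)\,d\varphi ,\]
where the contour is a rectangle, symmetric about the real axis, with vertical sides on $\operatorname{Re}\varphi=\theta/2\pm\pi$. For $x_2=0$ the integrand is even and the enclosed poles are $\pm\theta/2$, so $V=0$. The substitution $\varphi\mapsto\theta-\varphi$ shows that $V$ is symmetric if $\mu\theta=\pi$ and antisymmetric if $\mu\theta=2\pi$.

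On the upper half of the contour, $\omega=e^{i(\varphi-\theta/2)}$ traverses a clockwise Hankel loop around $[-1,0]$, and we may take its radius to be $1/\rho$. On $[-1,0]$ we have $|f_1|,|f_2|\leq e^{-c|\omega|}$. Near $\omega=0$ the logarithm of $f_1^{x_1}f_2^{x_2}$ is an odd series $\lambda\omega+O(\rho\,\omega^3)$ whose coefficients are linear in $x$, where
\[ \lambda=4\cos(\theta/2)\bigl(x_1e^{i\theta/2}+x_2e^{-i\theta/2}\bigr)=|\lambda|e^{i(\theta/2-\vartheta)}\]
and $|\lambda|$ is a constant multiple of $\rho$. Expand $\cos\mu\varphi$ in terms of $\omega^{\pm\mu}$, and apply Watson's lemma with Hankel's formula
\[ \frac1{2\pi i}\int e^{\lambda\omega}\omega^{\beta-1}d\omega=\frac{\lambda^{-\beta}}{\Gamma(1-\beta)}.\]
The lower half of the contour contributes the complex conjugate. We obtain a complete expansion of $V$, uniform in $\vartheta$, in smooth homogeneous functions of degrees $\pm\mu-2j$. The terms of degrees $\mu$ and $-\mu$ are
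\[ \frac{|\lambda|^\mu\sin\mu\vartheta}{\Gamma(1+\mu)}\qquad\text{and}\qquad-\frac{|\lambda|^{-\mu}\sin\mu\vartheta}{\Gamma(1-\mu)} .\]
Both are nonzero because $\mu\notin\ZZ$. All the degrees are distinct, so the boundary conditions and \eqref{Uj} follow by comparing terms of equal degree.

Finally, $U_0\geq c\rho^{\mu-1}$ at lattice points of $Q$. So $V>0$ on $Q$ outside a finite set, and then on all of $Q$ by the maximum principle.
\end{proof}

In particular $V$ is comparable to $U_0$ on $Q\cap\ZZ^2$. The next constant measures the effect of an edge.

\begin{lemma}\label{kappa}
Let $\widetilde U=U_0+\dots+U_N$. The sum $\kappa=\sum_{x\in Q\cap\ZZ^2}V(x)\,L\widetilde U(x)$ converges absolutely and is nonzero.
\end{lemma}

\begin{proof}
By \eqref{Uj} we have $L\widetilde U=O(\rho^{\mu-2N-4})$, and $2\mu-2N-4<-2$. Let $\chi$ be a smooth radial cutoff equal to $1$ near the origin, and put $\chi_R(x)=\chi(x/R)$. Since $LV=0$, summation by parts gives
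\[ \kappa=\lim_{R\to\infty}\sum(\widetilde U-V)\,L(\chi_RV).\]
The summand vanishes unless $\rho$ is comparable to $R$. There $\widetilde U-V=-U^*+o(R^{-\mu})$ and $L(\chi_RV)=-\Delta(\chi_RU_0)+o(R^{\mu-2})$. Hence $\kappa=\int_QU^*\Delta(\chi U_0)$. By Green's formula this is a nonzero multiple of $c_0c^*$.
\end{proof}

Let $S_t$ be the walk on $\ZZ^d$ which takes each step $e_i-e_j$ at rate $1/(d+1)$. Then $-L$ generates this walk killed on leaving $K$. On admissible functions restricted to $\cW$, it generates the walk killed on leaving $\cW$, with further killing at rate $1/(d+1)$ for each pair of coordinates in one group which differ by $1$.

Let $q_t(x,y)$ be the resulting transition kernel on $\Omega$. Let $\tau_e$ be the killing time, and $q^e_t\geq q_t$ the kernel, when only the killing belonging to the wedge at $e$ is imposed. Note that $q^e_t$ fixes $V(x')$. Under diffusive scaling, $q_t$ converges locally uniformly to the Dirichlet heat kernel of $\Omega$.

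\begin{lemma}\label{kernel}
Let $S^*_t=\max_{s\leq t}|S_s-S_0|$. For each $M>0$ there is a $C$ such that, for $t\geq1$,
\begin{equation}\label{tail}
\EE_x\bigl[e^{MS_t^*/\sqrt t};\ \tau_e>t\bigr]\leq C\rho_e(x)^\mu t^{-\mu/2}
\end{equation}
and
\begin{equation}\label{qbound}
q^e_t(x,y)\leq C\rho_e(x)^\mu t^{-(\mu+d)/2}e^{-M|x-y|/\sqrt t}.
\end{equation}
Moreover $\sum_yq_t(x,y)\rho(y)^\mu\leq C\rho(x)^\mu$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $f(t)=\Pr_x(\tau_e>t)$ and $t\geq\eps^{-2}$. The probability of surviving and ending within $\eps\sqrt t$ of the boundary of the wedge is at most $C\eps f(t/2)$, by the local limit theorem. At all other endpoints $V\geq c(\eps\sqrt t)^\mu$. Since $q_t^e$ fixes $V$,
\[ f(t)\leq C_\eps\,\rho_e(x)^\mu t^{-\mu/2}+C\eps f(t/2).\]
Choosing $\eps$ small and iterating gives $f(t)\leq C\rho_e(x)^\mu t^{-\mu/2}$.

Cut $[0,t]$ at the times $2^{-j}t\geq1$. If $S_t^*>\lambda\sqrt t$, then for some $j$ the walk moves by more than $c\lambda2^{-j/4}\sqrt t$ during the piece ending at $2^{-j}t$. By the Markov property and exponential moments, this event together with survival has probability at most
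\[ C\rho_e(x)^\mu t^{-\mu/2}\,2^{j\mu/2}\exp(-M'\lambda2^{j/4}),\]
where $M'$ is as large as we like. Summing over $j$ proves \eqref{tail}.

For \eqref{qbound}, use \eqref{tail} up to time $t/2$, and afterwards the bound $Ct^{-d/2}e^{-M|x-y|/\sqrt t}$ for the free walk. The last claim follows from \eqref{tail} and $\rho(S_t)\leq\rho(x)+S_t^*$, and is trivial for $t\leq1$.
\end{proof}

Suppose $Z$ solves the heat equation near a generic point of an edge and vanishes on the two adjacent faces. By the boundary Harnack principle, $Z/U_0$ extends continuously to the edge, jointly in space and time. We write $c_Z(z)$ for its value there. It is nonzero if $Z$ has constant sign.

\begin{lemma}\label{blow}
Let $\phi_h$ be uniformly bounded lattice functions with $\phi_h(\lceil y/h\rceil)\to\phi(y)$ almost everywhere as $h\to0$. Fix $s>0$ and let $Z=e^{s\Delta}\phi$. If $x_h=(x',z_h)$, where $x'$ is fixed and $hz_h$ tends to a generic point $z$ of $e$, then
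\[ h^{-\mu}\bigl(e^{-sL/h^2}\phi_h\bigr)(x_h)\longrightarrow c_Z(z)V(x').\]
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Apply $q_{\delta^2/h^2}$ to $e^{-(s-\delta^2)L/h^2}\phi_h$, and apply $q^e_{\delta^2/h^2}$ to $c_Z(z)h^\mu V$. A path counted by $q^e$ but not by $q$ must travel a distance $c/h$. By \eqref{tail} and \eqref{qbound}, the upper limit of the error in the lemma is therefore at most
\[ C\delta^{-\mu}e^{-c/\delta}+C\delta^{-\mu-d}\int_{Q\times\RR^{d-2}}\bigl|e^{(s-\delta^2)\Delta}\phi-c_Z(z)U_0\bigr|(y)\,e^{-|y-z|/\delta}\,dy .\]
The difference in the integral is $O(\rho_e^\mu)$ by the limiting form of \eqref{qbound}, and it is $o(\rho_e^\mu)$ as $y\to z$ and $\delta\to0$. So the bound tends to $0$ with $\delta$.
\end{proof}

\section{Asymptotics of the return probability}\label{asym}

\subsection{Approximate solutions}

Let $\cC_\lambda$ be the space of admissible functions on $K$ which are smooth up to the faces wherever $\rho>0$, and satisfy
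\[ |\partial^\beta\Phi(y)|\leq C_{\beta,\eps}\,\rho(y)^{\lambda-|\beta|}e^{-\eps|y|^2}\qquad\text{for all $\beta$ and all $\eps<1/4$.}\]
Note that $\cC_\lambda$ shrinks as $\lambda$ grows. Let $\cS(a,\lambda)$ be the space of finite sums
\[ t^{-a/2}\sum_{l\geq0}(\log t)^l\,\Phi_l(x/\sqrt t),\qquad\text{where }\Phi_0\in\cC_\lambda\text{ and }\Phi_l\in\cC_{\lambda+1}\text{ for }l\geq1.\]

A \emph{mode} of \emph{level} $\ell=\gamma_j+2i$ is a solution of the heat equation of the form
\[ F(t,x)=\partial_t^i\bigl(t^{-p_j-d/2}u_j(x)e^{-|x|^2/4t}\bigr).\]
We call it \emph{radial} if $j=0$. The limiting form of \eqref{qbound} gives $|u_j|\leq C\rho^\mu$ on the unit ball. Hence $p\geq\mu$, and $F\in\cS(p+d+\ell,\mu)$ by the Schauder estimates. At time $1$ the modes are Laguerre functions. They form a complete system of admissible eigenfunctions of the operator $\Lambda=-\Delta-\frac12\sum y_i\partial_i$, which is self-adjoint on $L^2(e^{|y|^2/4}dy)$ with Dirichlet conditions.

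For $|\lambda|<\mu$, choose $\mu'$ with $|\lambda|<\mu'<\mu$ and put
\[ B_{e,\lambda}=\rho_e^\lambda\cos\bigl(\mu'(\vartheta-\tfrac\pi{2\mu})\bigr).\]
On the closed wedge, $B_{e,\lambda}$ is comparable to $\rho_e^\lambda$ and $-\Delta B_{e,\lambda}$ is comparable to $\rho_e^{\lambda-2}$.

\begin{lemma}\label{solve}
Suppose $-\mu<\lambda<\mu-1$ and $\lambda\notin\ZZ$. For each $G\in\cS(a+2,\lambda-2)$ there is an $F\in\cS(a,\lambda)$ which vanishes on the faces and satisfies $(\partial_t-\Delta)F=G$.
\end{lemma}

\begin{proof}
For $0<|\lambda'|<\mu$ and $0<\eps<1/4$, a direct computation gives
\[ (\Lambda+2\mu)\bigl(B_{e,\lambda'}e^{-\eps|y|^2}\bigr)\geq c\rho_e^{\lambda'-2}e^{-\eps|y|^2}.\]
Take the minimum of these barriers over $e$ if $\lambda'>0$, and their sum if $\lambda'<0$. By the maximum principle and the Schauder estimates, the Dirichlet resolvent $\mathcal R=(\Lambda+2\mu)^{-1}$ maps $\cC_{\lambda'-2}$ into $\cC_{\lambda'}$. (Unbounded data are handled by truncation.)

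We claim that for $H\in\cC_{\lambda'-2}$ there are $\Phi\in\cC_{\lambda'}$ and $E\in\ker(\Lambda-a/2)\subset\cC_\mu$ with $(\Lambda-a/2)\Phi=H-E$. Put $\eta=2\mu+a/2$. Subtracting $\sum_{i<n}\eta^i\mathcal R^{i+1}H$ from the unknown replaces $H$ by $\eta^n\mathcal R^nH$, which lies in $\cC_\mu'=\bigcap_{\lambda''\leq\lambda'_+}\cC_{\lambda''}$ for large $n$, where $\lambda'_+=\max(\lambda',1)$. We may then solve in $L^2(e^{|y|^2/4}dy)$, taking $E$ to be the projection of the data onto the kernel.

The solution $\Phi$ is locally bounded. Outside a large ball, $\Lambda-a/2$ is coercive and has the supersolution $Ce^{-\eps|y|^2}$ for $1/8<\eps<1/4$. So $|\Phi|\leq Ce^{-\eps|y|^2}$. Iterating the identity $\Phi=\mathcal R(H-E+\eta\Phi)$ now shows that $\Phi\in\cC_{\lambda'}$, proving the claim.

The equation in the lemma amounts to $(\Lambda-a/2)\Phi_l=G_l-(l+1)\Phi_{l+1}$ for all $l$. Solve these for decreasing $l$, with $\lambda'=\lambda+1$ when $l\geq1$ and $\lambda'=\lambda$ when $l=0$. At each stage absorb $E$ by adding $E/(l+1)$ to $\Phi_{l+1}$.
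\end{proof}

Let $F=F_0$ be a mode of level $\ell$. By Lemma \ref{solve} we can choose $F_j\in\cS(p+d+\ell+2j,\,\mu-2j)$ for $1\leq j\leq N$, vanishing on the faces, with
\begin{equation}\label{Fj}
(\partial_t-\Delta)F_j=\sum_{i=1}^jD_{2i+2}F_{j-i}.
\end{equation}
Let $W$ be the restriction of $F_0+\dots+F_N$ to the lattice, and put $R=(\partial_t+L)W$. No step from a point of $\PP^d$ meets the set $\{\rho=0\}$. So Taylor's theorem gives, for $1/2\leq s\leq3/2$ and small $h$,
\begin{align}
|W(s/h^2,x)|&\leq Ch^{p+d+\ell+\mu}\rho(x)^\mu e^{-c|hx|^2},\label{Wbound}\\
|R(s/h^2,x)|&\leq Ch^{p+d+\ell+\mu}\rho(x)^{\mu-2N-4}\bigl(1+h\rho(x)|\log h|^C\bigr)e^{-c|hx|^2}.\label{Rbound}
\end{align}
The next lemma says that $R$ acts as a source supported on the edges.

\begin{lemma}\label{source}
Suppose $|Z_h(x)|\leq C\rho(hx)^\mu e^{M|hx|}$. Then
\[ h^{-p-\ell-2\mu-2}\sum_x|R(s/h^2,x)Z_h(x)|\]
is bounded, uniformly for $1/2\leq s\leq3/2$. If also $h^{-\mu}Z_h(x_h)\to c_Z(z)V(x')$ for all sequences $x_h$ as in Lemma \ref{blow}, then
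\[ h^{-p-\ell-2\mu-2}\sum_xR(s/h^2,x)Z_h(x)\longrightarrow\kappa\sum_e\int_ec_{F(s)}(z)\,c_Z(z)\,dz .\]
\end{lemma}

\begin{proof}
Split the sum according to the nearest edge. The first claim follows from \eqref{Rbound}, because $\rho^{2\mu-2N-4}$ is summable over $\PP^2$. The logarithmic term in \eqref{Rbound} contributes only $O((h+h^{2N+2-2\mu})|\log h|^C)=o(1)$.

Let $\widehat F_j$ be the part of $F_j$ without logarithms, and let $z_h\to z$ within $e$, with $z$ generic. We claim that
\[ h^{2j-\mu}\widehat F_j(s,z_h+hy)\longrightarrow c_{F(s)}(z)\,U_j(y')\]
locally uniformly in $\{\rho_e>0\}$, with all derivatives. For $j=0$ this is the definition of $c_{F(s)}$. For $j\geq1$ the family is precompact, and the time derivative and logarithmic terms in \eqref{Fj} disappear in the limit. By \eqref{Uj} and induction, any limit differs from the asserted one by a harmonic function $\Phi$ on $Q\times\RR^{d-2}$ which vanishes on the faces and is $O(\rho_e^{\mu-2j})$.

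Such a $\Phi$ is zero. Otherwise we may assume that $\Phi/B_{e,\mu-2j}$ has a positive supremum. After translating, dilating, and passing to a limit, the supremum is attained at an interior point. This contradicts $\Delta B_{e,\mu-2j}<0$, and the claim follows.

Consequently $h^{-p-d-\ell-\mu}R(s/h^2,x_h)\to c_{F(s)}(z)L\widetilde U(x')$. Dominated convergence and the definition of $\kappa$ finish the proof.
\end{proof}

\begin{lemma}\label{sums}
Let $W,W'$ come from modes $F,F'$ of levels $\ell,\ell'$, and let $t=h^{-2}$. Then
\[ t^\alpha\bigl\langle W(t/2),W'(3t/2)\bigr\rangle=h^{\ell+\ell'}\Bigl(\sum_{0\leq n<2\mu}h^n\pi_n(\log h)+o(h^{2\mu})\Bigr),\]
where the $\pi_n$ are polynomials, $\pi_0=\int F(1/2)F'(3/2)$, and $\pi_1=0$.
\end{lemma}

\begin{proof}
Let $G$ satisfy the bounds defining $\cC_\lambda$, with $\lambda\notin\ZZ$, and let $E_n$ be the part of order $n$ of $\prod_i\partial_i/(1-e^{-\partial_i})$. Fix an integer $n_0>\max(\lambda+2,0)$. By Taylor's theorem, $G(hx)$ is the average of $\sum_{n<n_0}h^nE_nG$ over the cube $hx-[0,h]^d$, with error $O(h^{n_0}\sup|\nabla^{n_0}G|)$. Use this for the cubes with $\rho\geq Ch$, and bound the other terms directly. This gives
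\[ h^d\sum_{x\in\PP^d}G(hx)=\sum_{0\leq n<\lambda+2}h^n\int_KE_nG+O(h^{\lambda+2}).\]
Apply this to the product of $F_i$ and $F'_j$. It carries a factor $h^{2i+2j}$ and has $\lambda=2\mu-2i-2j$, so the error is $O(h^{2\mu+2}|\log h|^C)$. Finally, $E_1=\frac12\sum\partial_i$ and $FF'$ vanishes on the faces, so $\pi_1=0$.
\end{proof}

\subsection{The edge term}

\begin{proof}[Proof of Theorem \ref{expansion}]
Write $t=2^n$ and $h=t^{-1/2}$. Let $\cH$ be the space of admissible functions in $L^2(e^{2|y|}dy)$. Inner products below are unweighted. For a lattice function $\phi$, put $[\phi]_n(y)=h^{-p-d}\phi(\lceil y/h\rceil)$, and let $w_n=[e^{-tL}v]_n$. Then
\begin{equation}\label{Pw}
t^\alpha P(2t)=\langle w_n,w_n\rangle .
\end{equation}

\emph{Step 1: rescaling.}
We have $w_{n+1}=A_nw_n$, where $A_n$ averages over lattice cubes, applies $e^{-tL}$, and rescales. The kernel of $A_n$ is at most $Ce^{-M|\sqrt2y-y'|}$, with $M$ arbitrary, and it converges pointwise. So $A_n$ converges in the Hilbert--Schmidt norm of $\cH$ to the operator
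\[ A\phi(y)=2^{(p+d)/2}(e^\Delta\phi)(\sqrt2y).\]
A mode of level $\ell$, taken at time $1$, is an eigenfunction of $A$ with eigenvalue $2^{-\ell/2}$. The modes span a dense subspace and $A$ is compact. Hence these are all the nonzero eigenvalues of $A$, and the corresponding generalized eigenspaces are spanned by modes.

Let $F^0,\dots,F^J$ be the modes whose levels $\ell_j$ are at most $2\mu$, where $F^0$ has level $0$. Define $W^j$ and $R^j$ as above, and put
\[ Y^j_n=\bigl[e^{-tL/2}W^j(t/2)\bigr]_n .\]
By \eqref{Wbound}, $h^{-\ell_j}Y_n^j\to F^j(1)$ in $\cH$. Also
\[ r_n^j:=Y^j_{n+1}-A_nY^j_n=\Bigl[\int_{t/2}^te^{-(2t-s)L}R^j(s)\,ds\Bigr]_{n+1}.\]
Apply Lemmas \ref{blow} and \ref{source} with $Z_h$ a rescaled kernel $q_{2t-s}(\cdot,y)$, using \eqref{qbound} for domination. We find that $r_n^j=O(h^{\ell_j+2\mu})$ in $\cH$, and that $h^{-2\mu}r_n^0$ converges in $\cH$ to a function $2^{(p+d)/2}\zeta(\sqrt2\,\cdot)$. The function $\zeta$ satisfies
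\begin{equation}\label{zeta}
\langle\zeta,F^0(\tau)\rangle=\int_{1/2}^1\sigma(s,\tau+2-s)\,ds\qquad\text{for }\tau>0,
\end{equation}
where $\sigma(s,s')=\kappa\sum_e\int_ec_{F^0(s)}c_{F^0(s')}$.

Now $c_{F^0(s)}(z)=s^{-\alpha}c_u(z)e^{-|z|^2/4s}$. The function $c_u$ is homogeneous of degree $p-\mu$ and bounded on the unit sphere. It is not identically zero: if $r\geq2$, then $u$ has constant sign near almost every point of an edge whose two coordinates lie in different groups, and if $r=1$ then $u>0$ on $\Omega$. Integrating in polar coordinates and using Lemma \ref{kappa}, we get
\begin{equation}\label{sigma}
\sigma(s,s')=C_0(ss')^{-\mu-1}(s+s')^{\mu+1-\alpha},\qquad C_0\neq0 .
\end{equation}

\emph{Step 2: decomposing the solution.}
Let $\Pi$ be the spectral projection of $A$ onto the span of the $F^j(1)$. On $\ker\Pi$ the spectral radius of $A$ is less than $2^{-\mu}$. For large $n$ we can write $w_n=\sum_ja_n^jY_n^j+g_n$ uniquely with $g_n\in\ker\Pi$. Then
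\[ \sum_j(a^j_{n+1}-a_n^j)Y^j_{n+1}+g_{n+1}=A_ng_n-f_n,\qquad\text{where }f_n=\sum_ja_n^jr_n^j .\]
Applying $\Pi$ and $1-\Pi$ gives
\begin{equation}\label{rec}
\begin{aligned}
\bigl(h^{\ell_j}2^{-\ell_j/2}(a^j_{n+1}-a^j_n)\bigr)_j&=-\Pi f_n+o(\|g_n\|+\|f_n\|),\\
g_{n+1}&=Ag_n-(1-\Pi)f_n+o(\|g_n\|+\|f_n\|),
\end{aligned}
\end{equation}
where the range of $\Pi$ is given the basis $F^j(1)$.

Since $A$ has spectral radius $1$, we have $w_n=O(h^{-\delta})$ for every $\delta>0$. Hence $f_n=O(h^{2\mu-\delta})$, and then $g_n=O(h^{2\mu-\delta})$ by \eqref{rec}. It follows that $a_n^0$ has a limit $a$, and that $a_n^jh^{\ell_j}=O(h^\delta)$ for $j\neq0$ and small $\delta$.

Therefore $h^{-2\mu}f_n$ converges. By \eqref{rec}, so do $h^{-2\mu}g_n$ and $h^{\ell_j-2\mu}(a^j_{n+1}-a_n^j)$. Summing geometric series, we obtain constants $a^j$, with $a^0=a$, and a function $\xi\in\cH$ such that
\begin{equation}\label{wn}
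w_n=\sum_{\ell_j<2\mu}a^jY_n^j+\sum_{\ell_j=2\mu}O(n)\,Y_n^j+h^{2\mu}\bigl(\xi+o(1)\bigr).
\end{equation}
Put $\xi_s(x)=s^{-(p+d)/2-\mu}\xi(x/\sqrt s)$. Substituting \eqref{wn} into $w_{n+1}=A_nw_n$ gives
\begin{equation}\label{xi}
\xi_2=e^\Delta\xi_1-a\zeta\qquad\text{modulo modes of level $2\mu$ at time $2$.}
\end{equation}
A mode of level $2\mu$ is not radial, since $\mu$ is irrational. So it is orthogonal to every $F^0(\tau)$.

\emph{Step 3: $a\neq0$.}
If $a=0$, then $w_n=O(h^\delta)$ for some $\delta>0$. Fix a closed ball $B\subset\cW$. By its eigenfunction expansion \cite{BS}, the heat kernel of $\cW$ at time $s\geq2$ is at least $cs^{-(p+d)/2}$ on $\sqrt s\,B\times B$. The lattice kernel on $\cW$ is nonnegative and converges to this kernel locally uniformly. Hence for each large $n_0$,
\[ \int_Bw_{n+n_0}\geq c\int_Bw_n>0\qquad\text{for all large }n,\]
with $c$ independent of $n_0$. Taking $n_0$ large rules out exponential decay of $w_n$, so $a\neq0$.

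\emph{Step 4: the norm.}
By Duhamel's formula,
\[ \langle Y_n^i,Y_n^j\rangle=t^\alpha\bigl\langle W^i(t/2),W^j(3t/2)\bigr\rangle-t^\alpha\int_{t/2}^{3t/2}\bigl\langle e^{-(3t/2-s)L}W^i(t/2),R^j(s)\bigr\rangle\,ds .\]
By \eqref{Wbound} and Lemmas \ref{kernel}, \ref{blow} and \ref{source}, the subtracted term is $O(h^{\ell_i+\ell_j+2\mu})$. For $i=j=0$ it equals $h^{2\mu}\bigl(\int_{1/2}^{3/2}\sigma(s,2-s)\,ds+o(1)\bigr)$.

The first term is described by Lemma \ref{sums}, and there are three cases.
\begin{itemize}
\item Two radial modes give integer powers of $h$.
\item A radial mode and a mode built from $u_j$ with $j\geq1$ have $\pi_0=0$. They give powers $h^{\gamma_j+n'}$ with $n'\geq2$ an integer.
\item Two nonradial modes give $o(h^{2\mu})$, because $\gamma_1>\mu$.
\end{itemize}
By \eqref{gap}, none of these powers is $h^{2\mu}$. The terms of \eqref{wn} with $\ell_j=2\mu$ contribute $o(h^{2\mu})$ for the same reasons. So \eqref{Pw} has an expansion of the asserted form. Its constant term is $a^2\int F^0(1/2)F^0(3/2)>0$, and the coefficient of $t^{-\mu}$ is
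\begin{equation}\label{b}
b'=2a\langle\xi,F^0(1)\rangle-a^2\int_{1/2}^{3/2}\sigma(s,2-s)\,ds .
\end{equation}

\emph{Step 5: $b'\neq0$.}
For $0<s\leq1$ let
\[ I(s)=\langle\xi_s,F^0(2-s)\rangle=s^{-\mu}(2-s)^{-\alpha}\int\xi(y)u(y)e^{-s|y|^2/(8-4s)}dy .\]
Pair \eqref{xi} with $F^0(\tau)$, use \eqref{zeta}, and rescale using the homogeneity in \eqref{sigma}. This gives
\[ I(2s)=I(s)-a\int_{s/2}^s\sigma(s',2-s')\,ds',\qquad\text{so}\qquad I(1)=I(s)-a\int_{s/2}^{1/2}\sigma(s',2-s')\,ds'\]
whenever $s$ is a negative power of $2$.

As $s\to0$, the function $I(s)$ has an asymptotic expansion in the powers $s^{-\mu+i}$ with $i\in\NN$, and none of these is constant. Comparing constant terms, we get $I(1)=-a\,\mathrm{f.p.}\!\int_0^{1/2}\sigma(s,2-s)\,ds$, where f.p.\ is Hadamard's finite part. By \eqref{sigma}, \eqref{b} and the symmetry $s\mapsto2-s$,
\[ b'=-a^2\,\mathrm{f.p.}\!\int_0^2\sigma(s,2-s)\,ds=-a^2C_0\,2^{-\mu-\alpha}\,\frac{\Gamma(-\mu)^2}{\Gamma(-2\mu)} .\]
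This is nonzero because $2\mu\notin\ZZ$.
\end{proof}

\section{Spectral gaps}\label{spec}

It remains to verify \eqref{gap}. We use twice the fact that the positive homogeneous harmonic function of a convex cone, vanishing on the boundary, is log-concave. Indeed, it is a normalized limit of Brownian survival probabilities as $t\to\infty$ \cite{BS}, and these are log-concave by Pr\'ekopa's theorem \cite{BL}.

\subsection{Noncrossing partitions}

In this subsection $k=2$, so that admissible means symmetric. Define
\[ b_i=\sum_l\sG_{il}\,\partial_l\log u,\qquad H_{ij}=\partial_jb_i .\]

\begin{lemma}\label{coop}
$H_{ij}\geq0$ for $i\neq j$.
\end{lemma}

\begin{proof}
Let $\phi(s)=M\log(1+e^{-Ms})$. For the Brownian motion $\beta_s$ with generator $\Delta$, put
\[ \psi(t,x)=\log\EE_x\exp\Bigl(-\int_0^t\sum_i\phi(\beta_{s,i})\,ds\Bigr).\]
The spatial derivatives of $\psi$ are bounded on bounded time intervals, and $\partial_t\psi=\Delta\psi+|\nabla\psi|^2-\sum_i\phi(x_i)$. So the matrix $\widehat H=\sG\,(\partial_i\partial_j\psi)$ vanishes at $t=0$, and for $i\neq j$ it satisfies
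\[ \partial_t\widehat H_{ij}=\Delta\widehat H_{ij}+2\nabla\psi\cdot\nabla\widehat H_{ij}+2(\widehat H^2)_{ij}+\tfrac1{d+1}\phi''(x_j).\]
Let $\eta(t)$ be the supremum of the negative parts of the off-diagonal entries. Where $\widehat H_{ij}\leq0$, we have $(\widehat H^2)_{ij}\geq-C\eta$. Since $\phi''\geq0$, the maximum principle and Gr\"onwall's inequality give $\eta=0$.

The resulting inequalities are linear in $\psi$, so they persist, in the sense of distributions, under limits. Let $M\to\infty$, so that $e^\psi$ becomes the survival probability in $K$, and then let $t\to\infty$.
\end{proof}

\begin{proposition}\label{three}
If $k=2$, then $\gamma_1\geq3$.
\end{proposition}

\begin{proof}
Let $\gamma=\gamma_1$ and $f=u_1/u$. Let $\EE$ denote expectation for the density proportional to $u^2e^{-|x|^2/2}$ on $K$. The operator $\mathcal A=\Delta+\sum_i(2b_i-x_i)\partial_i$ is symmetric for this density. We have $\mathcal Af=-\gamma f$ and $\EE f=0$.

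Let $\mathcal B=\mathcal A+2H+1$, acting on vector-valued functions. Define
\[ X_i=\sum_l\sG_{il}\partial_lf,\qquad \xi=\sG^{-1}x,\qquad\text{so that }\xi_i=x_i+\sum_jx_j>0 .\]
Differentiating the equation for $f$ gives $\mathcal BX=(2-\gamma)X$. Homogeneity gives $Hx=-b$, and hence $\mathcal Bx=0$. Since $\sG^{-1}H$ is symmetric, we also have $\mathcal B^*\xi=0$, where $\mathcal B^*=\mathcal A+2H^{\mathsf T}+1$.

Put $g_i=X_i/x_i$ and $Y_i=x_ig_i^2$. The equations for $X$ and $x$ yield
\[ (\mathcal BY)_i=2x_i|\nabla g_i|^2+2\sum_{j\neq i}H_{ij}x_j(g_j-g_i)^2-2(\gamma-2)Y_i .\]
We pair this with $\xi$ and drop the middle term, which is nonnegative by Lemma \ref{coop}. The result is
\begin{equation}\label{PF}
(\gamma-2)\sum_i\EE\bigl[x_i\xi_ig_i^2\bigr]\geq\sum_i\EE\bigl[x_i\xi_i|\nabla g_i|^2\bigr].
\end{equation}

Here is why there are no boundary terms. The boundary Harnack principle shows that $f$ is bounded on the unit sphere. Across each face both $u$ and $u_1$ extend to odd harmonic functions, so $f$ extends to an even smooth function. Hence $g_i$ is smooth up to the faces, and $g_i=O(\rho^{-2})$, up to a power of $|x|$. The density vanishes on the faces. Since $u=O(\rho^\mu)$ and $\nabla u=O(\rho^{\mu-1})$, a cutoff at distance $\eps$ from the edges produces an error $O(\eps^{2\mu-4})$, which tends to $0$.

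By symmetry, $\EE[x_i\xi_ig_i]=\EE[\xi_iX_i]$ does not depend on $i$. The sum of these numbers is $\EE[\sum x_i\partial_if]=\gamma\,\EE f=0$. So $g_i$ has mean zero for the density $x_i\xi_iu^2e^{-|x|^2/2}$. This density is the standard Gaussian multiplied by a log-concave function, so its Poincar\'e constant is at most $1$ by the Brascamp--Lieb inequality \cite{BL}. Thus the right side of \eqref{PF} is at least $\sum_i\EE[x_i\xi_ig_i^2]$, which is positive. Therefore $\gamma-2\geq1$.
\end{proof}

\subsection{Dimension three}

We compare $\Delta$ with operators whose spectra are known. Let $z=d^{-1/2}\sum x_i$, and let $w$ be the component of $x$ orthogonal to $(1,\dots,1)$. In this subsection $w$ carries the usual Euclidean norm. For $0<\beta\leq1$, let $p_j(\beta)$ be the admissible degrees for the operator $\Delta_w+\beta\partial_z^2$ on $K$. Our operator $\Delta$ is the case $\beta=1/(d+1)$. Put
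\[ K_j(\beta)=\sqrt\beta\,\bigl(p_j(\beta)+d/2-1\bigr),\]
and let $K_j(0)^2$ be the admissible Dirichlet eigenvalues of the flat simplex $K\cap\{z=1\}$.

\begin{lemma}\label{concave}
Each $K_j$ is nondecreasing on $[0,1]$. The functions $K_0$ and $K_0+K_1$ are concave.
\end{lemma}

\begin{proof}
Consider admissible functions $\phi$ which are homogeneous of degree $1-d/2$ and vanish on $\partial K$. Define
\[ T_\beta(\phi)=\int_{z=1}\bigl(|\nabla_w\phi|^2+\beta(\partial_z\phi)^2\bigr),\qquad M_\beta(\phi)=\int_{z=1}\frac{\phi^2}{z^2+\beta|w|^2}.\]
The integrands are homogeneous of degree $-d$, so the integrals can be transferred to the unit sphere of the metric $z^2/\beta+|w|^2$. This shows that the numbers $K_j(\beta)^2$ are the min-max values of $T_\beta/M_\beta$. The same is clear for $\beta=0$. Monotonicity follows.

Restrict both forms to a space with basis $\phi_1,\dots,\phi_n$. The matrix $T_\beta$ is affine in $\beta$. The matrix $M_\beta^{-1}$ is concave in $\beta$, because $y^{\mathsf T}M_\beta^{-1}y$ is the minimum of $\int g^2(z^2+\beta|w|^2)$ over all $g$ with $\int g\phi_i=y_i$ for each $i$. The sum of the square roots of the eigenvalues of $M_\beta^{-1}T_\beta$ equals
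\[ \tfrac12\min_{Y>0}\bigl(\tr(YT_\beta)+\tr(Y^{-1}M_\beta^{-1})\bigr),\]
so it is concave. Its minimum over all $n$-dimensional spaces is $K_0+\dots+K_{n-1}$.
\end{proof}

For $\beta=1$ we have $u=\prod x_i\prod(x_i^2-x_j^2)$, the second product being over pairs within a group. So $p(1)=rm^2$, and Lemma \ref{concave} gives
\begin{equation}\label{pbound}
2p+d-2\leq3md\sqrt{d+1}.
\end{equation}

\begin{proposition}\label{dthree}
Condition \eqref{gap} holds for $(k,r)=(2,3)$ and for $(k,r)=(4,1)$.
\end{proposition}

\begin{proof}
Here $d=3$, $\gamma_j=2(K_j-K_0)(\tfrac14)$, and $\pi/\theta=2.5521\ldots$. The flat simplex is an equilateral triangle of side $\sqrt6$. By Lam\'e's formula \cite{McC}, its eigenvalues are $\frac{8\pi^2}{27}(i^2+ij+j^2)$ with $i,j\geq1$. The symmetric eigenfunctions have $i\geq j$ and $i\equiv j\pmod3$. The antisymmetric ones have $i>j$ and $i\equiv j\pmod3$.

For $(k,r)=(2,3)$ we get $K_1(\frac14)\geq K_1(0)=\sqrt{32\pi^2/9}>5.9$, while $K_0(\frac14)\leq K_0(1)=3.5$. So $\gamma_1>4.8>2\mu-2$.

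For $(k,r)=(4,1)$, the first three values of $i^2+ij+j^2$ are $21,39,57$. Hence
\[ K_0(0)=7.8365\ldots,\qquad K_1(0)=10.6793\ldots,\qquad K_2(0)=12.910\ldots,\]
and also $K_0(1)=9.5$. At $\beta_*=7-3\sqrt5=0.291796\ldots$, the cone $\cW$ has dihedral angles $\pi/2$, $\pi/3$, $\pi/5$. It is then a chamber of the icosahedral reflection group, whose lowest anti-invariant harmonic polynomials have degrees $15$ and $21$. So
\[ K_0(\beta_*)=15.5\sqrt{\beta_*}=8.3728\ldots,\qquad K_1(\beta_*)=21.5\sqrt{\beta_*}=11.6139\ldots.\]
Now use Lemma \ref{concave} at $\beta=\frac14$. Interpolating between $0$ and $\beta_*$ gives $K_0>8.29$ and $K_0+K_1>19.77$. Extrapolating from $\beta_*$ and $1$ gives $K_0<8.31$. Monotonicity gives $K_1<11.62$ and $K_2>12.91$. Therefore
\[ 6.3<\gamma_1<6.66\qquad\text{and}\qquad\gamma_2>9.2 .\]
Since $2\mu=10.208\ldots$, we have $\gamma_1>\mu$, $3<2\mu-\gamma_1<4$, and $2\mu-\gamma_j<2$ for $j\geq2$.
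\end{proof}

\subsection{High dimensions}

We use a theorem of Klartag \cite[Theorem 1.2 and (1.4)]{Kl}: a log-concave probability measure on $\RR^n$, $n\geq2$, with covariance matrix $\mathrm{Cov}$ has Poincar\'e constant at most $C\|\mathrm{Cov}\|\log n$, where $C$ is absolute.

\begin{proposition}\label{large}
We have $\gamma_1\to\infty$ if $r=1$ and $k\to\infty$, and also if $k$ is fixed and $r\to\infty$.
\end{proposition}

\begin{proof}
View the $r$ groups of coordinates as the eigenvalues of a tuple $X=(X_1,\dots,X_r)$ of Hermitian $m\times m$ matrices. These tuples form a space of dimension $D=rm^2$. Let $\bar x$ be the mean eigenvalue, and use the Euclidean coordinates
\[ w=X-\bar xI,\qquad z=\bar x\sqrt{d(d+1)},\]
where $w$ has the Hilbert--Schmidt norm.

Let $\tilde u_j$ be $u_j$ divided by the product of the $r$ Vandermonde determinants. By the formula for the radial part of the Laplacian on Hermitian matrices, $\tilde u_j$ is harmonic on the convex cone of positive definite tuples and vanishes on its boundary. The function $\tilde u_0$ is positive, and hence log-concave. Its degree $\tilde p$ satisfies $2\tilde p+D=2p+d$. So on the unit sphere, with weight $\tilde u_0^2$, the function $\tilde u_1/\tilde u_0$ has mean zero and Rayleigh quotient $\gamma_1(\gamma_1+2p+d-2)$.

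Project centrally onto the plane $z=1$; this can only decrease the norm of the gradient. The weight becomes a probability density $e^{-\psi}$ proportional to
\[ \tilde u_0(1,w)^2\,(1+|w|^2)^{-\tilde p-D/2}.\]
On its support $|w|^2\leq(d\bar x)^2<1$, so $\psi$ is convex. Klartag's theorem and \eqref{pbound} give
\begin{equation}\label{KLS}
\gamma_1\bigl(\gamma_1+3md\sqrt{d+1}\bigr)\geq\frac c{\|\mathrm{Cov}\|\log D},
\end{equation}
with $c$ absolute. The density is invariant under unitary conjugation of each $X_i$ and under permutations of the $X_i$. The irreducible subspaces of this action on $w$ have dimensions $r-1$ and $r(m^2-1)$, when these are nonzero.

Suppose $k$ is fixed. The variable $\tr X_i$ is nonnegative and log-concave with mean $m\bar x$, so its second moment is at most $2m^2\bar x^2$. Hence
\[ \|\mathrm{Cov}\|\leq\frac{\EE|w|^2}{r-1}\leq4m^2\bar x^2=O(d^{-2}).\]

Suppose $r=1$, so that $m=d$. Put $\eta=\tr X^2/\tr X$. The vector field $X^2-\eta X$ is tangent to the plane $z=1$, and its divergence is $2m\tr X-(m^2+1)\eta$. Since $\psi$ is convex and invariant, $\nabla\psi$ commutes with $X$, and its eigenvalues $\psi_i$ are ordered like the eigenvalues $x_i$. As $\sum x_i(x_i-\eta)=0$, it follows that $\sum x_i(x_i-\eta)\psi_i\geq0$. Integration by parts now shows that the divergence has nonnegative mean. Thus $\EE\tr X^2\leq2m\bar x^2$, and
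\[ \|\mathrm{Cov}\|\leq\frac{m\bar x^2}{m^2-1}=O(d^{-3}).\]

In both cases \eqref{KLS} gives $\gamma_1\geq c\sqrt d/\log d$ for large $d$, with $c$ depending on $k$ only in the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k=2$ and $r\geq4$, then $\cos\theta\leq1/4<\cos(2\pi/5)$. So $2\mu-2<3\leq\gamma_1$ by Proposition \ref{three}, and \eqref{gap} holds. Proposition \ref{dthree} covers the case $r=3$ of (a), and also (b). Since $2\mu-2<9$ always, Proposition \ref{large} gives \eqref{gap} in cases (c) and (d).

Theorem \ref{expansion} therefore applies in every case. Expansions in the terms $t^{-e}(\log t)^l$ are unique, even along powers of $2$. If $\NC_{k,r}(x)$ were D-finite, then Lemma \ref{arith} would force both $\alpha$ and $\alpha+\mu$ to be rational. But $\mu$ is irrational.
\end{proof}

\begin{remark}
The proof does not decide whether $\alpha$ itself is irrational.
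\end{remark}

\section{Some extensions}

Marberg \cite[Section 5.2]{M} also counts enhanced $k$-noncrossing $r$-colored partitions. He shows that their generating function is D-finite exactly when $\NC_{k,r}(x)$ is. This gives:

\begin{corollary}
In each case of Theorem \ref{main}, the sequence counting enhanced $k$-noncrossing $r$-colored partitions is not P-recursive. For $k=2$ it is P-recursive if and only if $r\leq2$.
\end{corollary}

We expect $\NC_{k,r}(x)$ to be non-D-finite whenever $r(k-1)\geq3$. Theorem \ref{expansion} holds for all such pairs, so the remaining cases would follow from a positive answer to a question about spherical simplices alone.

\begin{question}
Does \eqref{gap} hold for every pair $(k,r)$ with $r(k-1)\geq3$?
\end{question}

\end{document}
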